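\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,enumitem}

\title{A Short Proof of Las Vergnas' Conjecture\\ for $\Delta Y$-Reducible Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\del}{del}
\DeclareMathOperator{\con}{con}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}
\maketitle

\begin{abstract}
Las Vergnas conjectured in 1988 that the derivatives of the diagonal Tutte polynomial at $-1$ are divisible by certain powers of two determined by the bicycle dimension. The conjecture is false in general, but Noble and Royle recently proved that every $\Delta Y$-reducible graph, and hence every planar graph, satisfies a stronger condition called the LV property. We give a short, self-contained proof of their theorem. After a change of variable, the LV property says that one polynomial is divisible by one power of two, and a $\Delta Y$ exchange is handled by eliminating a term from two deletion--contraction formulae. No structural results about $\Delta Y$-reducible graphs are needed.
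\end{abstract}

\section{Introduction}\label{sec:intro}

Our starting point is a conjecture of Las Vergnas~\cite{LV} on the behaviour of the diagonal Tutte polynomial near $z=-1$. (The terms used here are defined in Sections~\ref{sec:background} and~\ref{sec:dy}.)

\begin{conjecture}\label{conj:lv}
Let $M$ be a binary matroid of bicycle dimension $d$, and let $0\leq j\leq d$. Then $2^{d-j}$ divides the value at $z=-1$ of the $j$th derivative of $T(M;z,z)$.
\end{conjecture}

Royle found that the cycle matroid of $K_8$ is a counterexample (see~\cite{BH}). Nevertheless, Noble and Royle~\cite{NR} showed that the conjecture holds for planar graphs. They worked with the coefficients in the expansion
\[
T(G;z,z)=\sum_{j\geq0} b_j\,(z+1)^j
\]
and introduced the following condition.

\begin{definition}
A graph $G$ of bicycle dimension $d$ has the \emph{LV property} if $b_j$ is a multiple of $2^{d-j}$ whenever $0\leq j\leq d$.
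\end{definition}

The $j$th derivative at $-1$ is $j!\,b_j$, so a graph with the LV property satisfies Conjecture~\ref{conj:lv}. The main result of~\cite{NR} is as follows.

\begin{theorem}[Noble and Royle]\label{thm:main}
If $G$ is $\Delta Y$ reducible, then $G$ has the LV property.
\end{theorem}

The central step in~\cite{NR} is to show that a $\Delta Y$ exchange preserves the LV property when five associated minors are connected and have the property. This is done by tabulating the nullities of edge sets in seven graphs and then proving five divisibility statements about the resulting coefficients by simultaneous induction. The step is applied along a specially chosen sequence of knot moves. The existence of that sequence rests on results of Truemper~\cite{Tr} and of Noble and Welsh~\cite{NW}, namely that $\Delta Y$ reducibility passes to minors and that a reduction never needs to increase the number of edges.

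We keep the five minors of Noble and Royle, and simplify the argument in two ways. First, we put $z=2s+1$ and normalise, so that the LV property becomes the divisibility of a single polynomial in $s$ by a power of two. The central step then needs no induction and no connectivity hypothesis. It comes down to the fact that, for $a=2s+3$, we have $2\mid a-1$ and $4\mid a^2-1$. Second, we show that every move in the definition of $\Delta Y$ reducibility, in either direction, preserves the presence of a minor without the LV property. So any reduction will do, and neither knot moves nor the two results just mentioned are required.

\section{Background}\label{sec:background}

Graphs are finite, and loops and parallel edges are allowed. Two edges are \emph{parallel} if they join the same two distinct vertices. We write $G\setminus e$ and $G/e$ for deletion and contraction, with $G/e=G\setminus e$ when $e$ is a loop. A \emph{minor} of $G$ is obtained, up to isomorphism, by deleting and contracting edges, in any order, and then discarding some isolated vertices. For $G=(V,E)$ and $A\subseteq E$, let $k(A)$ be the number of components of $(V,A)$, and let $k(G)=k(E)$.

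We use the Tutte polynomial only on the diagonal, where its subset expansion reads
\begin{equation}\label{eq:tutte}
T(G;z,z)=\sum_{A\subseteq E}(z-1)^{2k(A)+|A|-|V|-k(G)}.
\end{equation}
In particular, $T(G;z,z)=z\,T(G/e;z,z)$ if $e$ is a loop or a bridge.

A \emph{cycle} is a set $A$ of edges such that all degrees in $(V,A)$ are even. A \emph{colouring} is any map $h\colon V\to GF(2)$, and its \emph{cocycle} is the set of edges whose ends receive different colours. A cocycle that is also a cycle is a \emph{bicycle}. The bicycles form a vector space over $GF(2)$, whose dimension is the \emph{bicycle dimension} $b(G)$.

Call a colouring $h$ \emph{even} if its cocycle is a cycle, that is, if
\begin{equation}\label{eq:even}
\sum_{uv\in E}\bigl(h(u)+h(v)\bigr)=0\qquad\text{for each vertex $v$,}
\end{equation}
where the sum has one term for each edge at $v$. Let $\mu(G)$ be the dimension of the space of even colourings. Taking cocycles maps this space linearly onto the space of bicycles, and the kernel consists of the colourings that are constant on each component. Hence
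\[
\mu(G)=b(G)+k(G).
\]
This is the usual description of bicycles by the kernel of the Laplacian modulo two; see~\cite{GR}.

\section{$\Delta Y$-reducible graphs}\label{sec:dy}

Let $G_\Delta$ be a graph containing a triangle with distinct vertices $x_1,x_2,x_3$ and edges $e_1,e_2,e_3$, where $e_i$ is opposite $x_i$. Let $G_{\del}=G_\Delta\setminus\{e_1,e_2,e_3\}$, and form $G_Y$ from $G_{\del}$ by adding a new vertex $w$ and three edges $f_i=wx_i$. Passing from $G_\Delta$ to $G_Y$ is a \emph{$\Delta Y$ exchange}. Note that
\begin{equation}\label{eq:common}
G_\Delta\setminus e_i\cong G_Y/f_i\qquad(i=1,2,3).
\end{equation}
Let $G_i$ be obtained from $G_{\del}$ by identifying the two ends of $e_i$, and $G_{\con}$ by identifying all of $x_1,x_2,x_3$. We call $G_{\del}$, $G_1$, $G_2$, $G_3$ and $G_{\con}$ the \emph{five minors} of the exchange. Each is a proper minor of both $G_\Delta$ and $G_Y$.

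Consider the following moves:
\begin{enumerate}[label=(D\arabic*),itemsep=0pt]
\item contraction of a bridge;
\item deletion of a loop;
\item deletion of one of two parallel edges;
\item contraction of one edge at a vertex of degree two with distinct neighbours;
\item a $\Delta Y$ exchange.
\end{enumerate}
The equivalence relation they generate is \emph{$\Delta Y$ equivalence}, and the \emph{$\Delta Y$-reducible} graphs are those equivalent to an edgeless graph. Thus, as in~\cite{NR}, every move may be used in both directions.

We need two elementary lemmas about these configurations. The first bounds $\mu$. Its content is known (see \cite{RR}, \cite[Theorem~4.1]{NW} and \cite[Section~5]{NR}), but it is quickly read off from~\eqref{eq:even}.

\begin{lemma}\label{lem:mu}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)},itemsep=0pt]
\item If $e$ and $f$ are parallel edges of $G$, then $\mu(G\setminus\{e,f\})=\mu(G)$ and $\mu(G/e\setminus f)\geq\mu(G)-1$.
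\item If $e$ and $f$ are the edges at a vertex of degree two with distinct neighbours, then $\mu(G/\{e,f\})\geq\mu(G)$ and $\mu(G/e\setminus f)\geq\mu(G)-1$.
\item We have $\mu(G_\Delta)=\mu(G_Y)$. If $m$ is their common value, then each $\mu(G_i)$ is at least $m-1$, while $\mu(G_{\del})$ and $\mu(G_{\con})$ are at least $m-2$.
\end{enumerate}
\end{lemma}

\begin{proof}
An even colouring remains even when an edge whose ends have the same colour is deleted or contracted, and distinct colourings remain distinct. Consequently:
\begin{itemize}
\item[$(*)$] if $c$ linear conditions on an even colouring force it to be constant on the ends of each edge in a set $F$, then deleting or contracting the edges of $F$ lowers $\mu$ by at most $c$.
\end{itemize}

(a) The terms of $e$ and $f$ in~\eqref{eq:even} cancel, so $G$ and $G\setminus\{e,f\}$ have the same even colourings. The inequality is $(*)$ with $c=1$.

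(b) Let $e=vx$ and $f=vy$, and let $h$ be even. The equation at $v$ says that $h(x)=h(y)$. So $(*)$, with the single condition $h(v)=h(x)$, gives the second inequality. Moreover, the restriction of $h$ to $G-v$ induces a colouring of $G/\{e,f\}$, which is $G-v$ with $x$ and $y$ identified. This colouring is even: the equation at the new vertex is the sum of those at $x$ and $y$, in which the terms of $e$ and $f$ cancel. We can recover $h(v)$ from the equation at $x$, so the first inequality follows.

(c) In $G_Y$, the equation at $w$ says that $h(w)=h(x_1)+h(x_2)+h(x_3)$. Given this, $f_1$ contributes $h(x_2)+h(x_3)$ to the equation at $x_1$, exactly as $e_2$ and $e_3$ together do in $G_\Delta$, and likewise at $x_2$ and $x_3$. So forgetting $h(w)$ is a bijection from the even colourings of $G_Y$ to those of $G_\Delta$. By (a) and $(*)$ we have $\mu(G_i)=\mu(G_\Delta/e_i)\geq m-1$. For $G_{\del}$ and $G_{\con}$, apply $(*)$ to $G_\Delta$ with the two conditions $h(x_1)=h(x_2)=h(x_3)$.
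\end{proof}

The second lemma is a standard observation about series and parallel reductions. Call a graph \emph{reduced} if it is connected, simple and bridgeless, and has no vertex of degree two. Once a way of obtaining a minor $X$ from $G$ has been fixed, we say that an edge of $G$ \emph{survives} if it is an edge of $X$. If $e$ does not survive, then $X$ is a minor of $G\setminus e$ or of $G/e$.

\begin{lemma}\label{lem:survive}
Let $H$ be obtained from $G$ by one of the moves \textup{(D1)--(D4)}. Then every reduced minor $X$ of $G$ is a minor of $H$.
\end{lemma}

\begin{proof}
A loop cannot survive, which settles (D2). Nor can a bridge $e$. As $X$ is connected and each component of $G\setminus e$ is isomorphic to a subgraph of $G/e$, this settles (D1).

In (D3) and (D4), the two edges $e,f$ concerned cannot both survive; say $e$ does not. In (D3), the edge $f$ is a loop of $G/e$, so $X$ is a minor of $G\setminus e$ or of $G/e\setminus f$. Both are minors of $H\cong G\setminus e\cong G\setminus f$. In (D4), the edge $f$ is a bridge of $G\setminus e$, so $X$ is a minor of $G/e$ or of $G\setminus e/f$. Both are minors of $H\cong G/e\cong G/f$.
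\end{proof}

\section{The LV property}\label{sec:lv}

We now restate the LV property in terms of the polynomial
\begin{equation}\label{eq:Q}
Q(G)=(2s)^{k(G)}\,T(G;2s+1,2s+1)=\sum_{A\subseteq E}(2s)^{2k(A)+|A|-|V|}.
\end{equation}
The normalisation is a familiar one: for a plane graph, Martin's theorem identifies $Q(G)$ with the circuit partition polynomial of the directed medial graph, evaluated at $2s$ (see~\cite{EM}). We shall not use this fact. From here on, divisibility is meant in $\mathbb Z[s]$.

\begin{lemma}\label{lem:lv}
For a graph $G$, the following are equivalent:
\begin{enumerate}[label=\textup{(\alph*)},itemsep=0pt]
\item $G$ has the LV property;
\item $2^{b(G)}$ divides $T(G;2s+1,2s+1)$;
\item $2^{\mu(G)}$ divides $Q(G)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $T(G;2s+1,2s+1)=\sum_j 2^jb_j(s+1)^j$, and the powers of $s+1$ form a basis of $\mathbb Z[s]$ over $\mathbb Z$. So (b) says that $2^{b(G)}\mid 2^jb_j$ for every $j$, which is (a). Since $\mu(G)=b(G)+k(G)$, statements (b) and (c) are equivalent.
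\end{proof}

By~\eqref{eq:Q}, adding an isolated vertex multiplies $Q$ by $2s$, adding a loop multiplies it by $2s+1$, and
\begin{equation}\label{eq:dc}
Q(G)=Q(G\setminus e)+Q(G/e)
\end{equation}
for every edge $e$ that is not a loop. Bridges are no exception to~\eqref{eq:dc}, which is why connectivity plays no part in our calculations.

If $e$ and $f$ are parallel, then $Q(G\setminus e)=Q(G\setminus\{e,f\})+Q(G/e\setminus f)$ and $Q(G/e)=(2s+1)Q(G/e\setminus f)$, so
\begin{equation}\label{eq:parallel}
Q(G)=Q(G\setminus\{e,f\})+2(s+1)\,Q(G/e\setminus f).
\end{equation}
Suppose instead that $e$ and $f$ are the edges at a vertex $v$ of degree two with distinct neighbours. Deleting either one and contracting the other gives $G/e\setminus f=G-v$, and deleting both gives $G-v$ with an extra isolated vertex. So
\begin{equation}\label{eq:series}
Q(G)=Q(G/\{e,f\})+2(s+1)\,Q(G/e\setminus f).
\end{equation}

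\section{Main result}\label{sec:main}

We begin the proof of Theorem~\ref{thm:main} with the $\Delta Y$ exchange. The next statement is the central step of~\cite{NR}, without the assumption made there that $G_{\del}$ is connected. The two expansions~\eqref{eq:expand} in its proof are the usual ones behind the star--triangle relation for the Potts model~\cite{Ba}.

\begin{proposition}\label{prop:exchange}
If the five minors of a $\Delta Y$ exchange have the LV property, then either both or neither of $G_\Delta$ and $G_Y$ have it.
\end{proposition}

\begin{proof}
Using~\eqref{eq:common} and \eqref{eq:dc}--\eqref{eq:series}, we find
\begin{align*}
Q(G_\Delta\setminus e_1)=Q(G_Y/f_1)&=Q(G_{\del})+Q(G_2)+Q(G_3)+Q(G_{\con}),\\
Q(G_\Delta/e_1)&=Q(G_1)+2(s+1)\,Q(G_{\con}),\\
Q(G_Y\setminus f_1)&=Q(G_1)+2(s+1)\,Q(G_{\del}).
\end{align*}
Put $a=2s+3$ and $S=Q(G_1)+Q(G_2)+Q(G_3)$. Then~\eqref{eq:dc} gives
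\begin{equation}\label{eq:expand}
\begin{aligned}
Q(G_\Delta)&=Q(G_{\del})+S+a\,Q(G_{\con}),\\
Q(G_Y)&=a\,Q(G_{\del})+S+Q(G_{\con}).
\end{aligned}
\end{equation}
Eliminating $Q(G_{\del})$ or $Q(G_{\con})$ yields, respectively,
\begin{align*}
a\,Q(G_\Delta)-Q(G_Y)&=(a-1)S+(a^2-1)\,Q(G_{\con}),\\
a\,Q(G_Y)-Q(G_\Delta)&=(a-1)S+(a^2-1)\,Q(G_{\del}).
\end{align*}
Let $m=\mu(G_\Delta)=\mu(G_Y)$. By Lemmas~\ref{lem:mu}(c) and~\ref{lem:lv}, each of $2S$, $4Q(G_{\con})$ and $4Q(G_{\del})$ is divisible by $2^m$. Since $a-1=2(s+1)$ and $a^2-1=4(s+1)(s+2)$, both right-hand sides are divisible by $2^m$. Thus $2^m$ divides $Q(G_\Delta)$ if and only if it divides $Q(G_Y)$, and Lemma~\ref{lem:lv} completes the proof.
\end{proof}

Call a graph \emph{critical} if it lacks the LV property but all of its proper minors have it. Every graph without the LV property has a critical minor.

\begin{proposition}\label{prop:critical}
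Every critical graph is reduced.
\end{proposition}

\begin{proof}
Suppose that $G$ is not reduced and that all its proper minors have the LV property. We use Lemma~\ref{lem:lv} to show that $G$ has it too.

If $G$ is disconnected, this holds because $Q$ is multiplicative and $\mu$ is additive over components. If $e$ is a loop or a bridge, then $e$ lies in no bicycle, so every bicycle of $G$ is a bicycle of $G/e$. Thus $b(G/e)\geq b(G)$, and we are done since $T(G;z,z)=z\,T(G/e;z,z)$. Otherwise $G$ has two parallel edges or a vertex of degree two with distinct neighbours. By Lemma~\ref{lem:mu}(a) or (b), both terms on the right of~\eqref{eq:parallel} or~\eqref{eq:series}, respectively, are then divisible by $2^{\mu(G)}$.
\end{proof}

It remains to follow a critical minor along a sequence of moves. Tracking a minor in this way is the idea behind Truemper's proof~\cite{Tr} that $\Delta Y$ reducibility passes to minors.

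\begin{theorem}\label{thm:equiv}
Let $G$ and $H$ be $\Delta Y$ equivalent. If $G$ has a minor without the LV property, then so does $H$.
\end{theorem}

\begin{proof}
We may assume that $H$ is obtained from $G$ by a single move or its inverse. Let $X$ be a critical minor of $G$; it is reduced by Proposition~\ref{prop:critical}. For the moves (D1)--(D4), Lemma~\ref{lem:survive} shows that $X$ is a minor of $H$. For their inverses, $G$ itself is a minor of $H$. So let $\{G,H\}=\{G_\Delta,G_Y\}$, in either order, and consider the three edges of $G$ that are exchanged.

Suppose that all three survive in $X$. As $X$ is simple, $x_1,x_2,x_3$ remain distinct in $X$. The deletions and contractions that produce $X$ involve only edges of $G_{\del}$, and performing them in $H$ produces a minor $X'$ that differs from $X$ by a $\Delta Y$ exchange or its inverse. The five minors of this exchange are proper minors of $X$, so they have the LV property. By Proposition~\ref{prop:exchange}, $X'$ lacks the LV property, as required.

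Otherwise, by symmetry, $X$ is a minor of one of
\[
G_\Delta\setminus e_1,\qquad G_Y/f_1,\qquad G_\Delta/e_1,\qquad G_Y\setminus f_1.
\]
In the third graph $e_2$ and $e_3$ are parallel, and in the fourth $w$ has degree two with distinct neighbours. In those cases Lemma~\ref{lem:survive} shows that $X$ is a minor of $G_\Delta\setminus e_2$ or $G_Y/f_2$, respectively. So in all four cases $X$ is a minor of one of the graphs in~\eqref{eq:common}, and hence of $H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Every minor of an edgeless graph has bicycle dimension zero, and so has the LV property. By Theorem~\ref{thm:equiv}, no graph without the LV property is $\Delta Y$ equivalent to an edgeless graph.
\end{proof}

Epifanov~\cite{Ep} proved that all planar graphs are $\Delta Y$ reducible (see also~\cite{Tr}). As in~\cite{NR}, this gives the planar case of the conjecture.

\begin{corollary}
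The LV property, and therefore Conjecture~\ref{conj:lv}, holds for all planar graphs.
\end{corollary}

\begin{thebibliography}{10}

\bibitem{Ba}
R.~J. Baxter.
\newblock \emph{Exactly Solved Models in Statistical Mechanics}.
\newblock Academic Press, London, 1982.

\bibitem{BH}
R.~Brijder and H.~J. Hoogeboom.
\newblock Counterexamples to a conjecture of Las Vergnas.
\newblock \emph{European J. Combin.}, 89:103141, 2020.

\bibitem{EM}
J.~A. Ellis-Monaghan and C.~Merino.
\newblock Graph polynomials and their applications II: Interrelations and interpretations.
\newblock arXiv:0806.4699, 2008.

\bibitem{Ep}
G.~V. Epifanov.
\newblock Reduction of a plane graph to an edge by a star-triangle transformation.
\newblock \emph{Sov. Math., Dokl.}, 7:13--17, 1966.

\bibitem{GR}
C.~Godsil and G.~Royle.
\newblock \emph{Algebraic Graph Theory}, volume 207 of \emph{Grad. Texts Math.}
\newblock Springer, New York, 2001.

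\bibitem{LV}
M.~Las~Vergnas.
\newblock On the evaluation at $(3,3)$ of the Tutte polynomial of a graph.
\newblock \emph{J. Combin. Theory Ser. B}, 45(3):367--372, 1988.

\bibitem{NR}
S.~D. Noble and G.~F. Royle.
\newblock On a conjecture of Las Vergnas.
\newblock arXiv:2606.12335, 2026.

\bibitem{NW}
S.~D. Noble and D.~J.~A. Welsh.
\newblock Knot graphs.
\newblock \emph{J. Graph Theory}, 34(1):100--111, 2000.

\bibitem{RR}
P.~Rosenstiehl and R.~C. Read.
\newblock On the principal edge tripartition of a graph.
\newblock \emph{Ann. Discrete Math.}, 3:195--226, 1978.

\bibitem{Tr}
K.~Truemper.
\newblock On the delta-wye reduction for planar graphs.
\newblock \emph{J. Graph Theory}, 13(2):141--147, 1989.

\end{thebibliography}

\end{document}
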